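\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{An effective Cartier theorem for projective stabilizers.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how large the characteristic has to be for the stabilizer of a projective variety to be smooth. If $X\subset\PP^N$ is an integral variety of dimension $n$ and degree $d$, with arbitrary singularities, then its stabilizer in $\PGL_{N+1}$ is smooth in every characteristic $p>d^{n+1}$. The bound does not depend on $N$, and both its exponent and its leading constant are optimal.

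This is deduced from an estimate for the non reducedness of any linear group scheme which preserves a variety. As a further application, the least $m$ for which a subspace of $\mathfrak{gl}_m$ has a non smooth normalizer in characteristic $p$ is shown to be asymptotic to $\log_2p$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find the characteristics in which Cartier's theorem remains true for the stabilizer of a projective variety of given dimension and degree.

Cartier's theorem says that a group scheme of finite type over a field of characteristic zero is smooth~\cite[II, \S 6]{DG70}. Let $X\subset\PP^N$ be a closed subvariety and $\Lin(X)\subset\PGL_{N+1}$ its scheme theoretic stabilizer. Smoothness of $\Lin(X)$ means that every vector field of $\PP^N$ tangent to $X$ comes from an algebraic group of projective transformations of $X$. Equivalently, the orbit map of $X$ in the Hilbert scheme is separable. In characteristic $p>0$ this can fail.

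For objects of bounded complexity it fails for only finitely many $p$. This was proved for general actions of affine group schemes by B. Martin, D. Stewart and L. Topley~\cite{MST}, by means of the Lefschetz principle. The problem is then to find the size of the exceptional primes. S. Herpel and D. Stewart~\cite{HS16} studied it for normalizers of subspaces of Lie algebras of reductive groups. For $\mathfrak{gl}_m$ they proved smoothness when $p>2^{2m}$, and showed by examples that the bound must grow exponentially with $m$. For a variety of dimension $n$ and degree $d$, B\'ezout's theorem in the space of matrices gives the bound $d^{N^2+2N}$. Since the linear span of $X$ can have dimension $d+n-1$, any bound which is exponential in $N$ is exponential in $d$ as well.

The first two theorems show that the true bound is a polynomial in $d$, and determine it asymptotically. The base field is algebraically closed of characteristic $p>0$.

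\begin{theorem}\label{th-1}
Let $X\subset\PP^N$ be an integral closed subvariety of dimension $n\geq1$ and degree $d$. Suppose that
\[
p>d^{n+1}.
\]
Then $\Lin(X)$ is smooth.
\end{theorem}

\begin{theorem}\label{th-2}
Fix $n\geq 1$. Let $d_n(p)$ be the least degree of an $n$-dimensional integral subvariety $X$ of a projective space in characteristic $p$ such that $\Lin(X)$ is not smooth. Then
\[
\lim_{p\to\infty}\frac{d_n(p)^{n+1}}{p}=1.
\]
\end{theorem}

Theorem~\ref{th-1} is a special case of a statement about linear group schemes. Let $V$ be a vector space of dimension $N+1$. I will say that $G\subset\GL(V)$ is \emph{defined in degree $\delta$} if it is the scheme theoretic stabilizer of a linear subspace of a finite direct sum of copies of $V^{\otimes a}\otimes(V^{\ast})^{\otimes b}$, where $a+b=\delta$. The preimage of any subgroup scheme of $\PGL(V)$ cut out by forms of degree at most $\delta$ is of this kind (Lemma~\ref{forms}). Let $\iota(G)$ be the length of the finite scheme $G^0_{\red}\backslash G^0$. Then $G$ is smooth exactly when $\iota(G)=1$.

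\begin{theorem}\label{th-3}
Let $G\subset\GL(V)$ be defined in degree $\delta\geq2$. Suppose that $G$ stabilizes an integral closed subvariety $X\subset\PP(V)=\PP^N$ of dimension $n\geq 1$ and degree $d$ which is not contained in a hyperplane.
\begin{enumerate}
\item If $p>\delta N$, then $\iota(G)\leq d\delta^n$ and the number of connected components of $G$ is prime to $p$.
\item If $p>d\delta^n$, then $G$ is smooth.
\end{enumerate}
Moreover, for any fixed $n$, $\delta$ and $c<1$, the bound in \textup{(2)} cannot be replaced by $cd\delta^n$.
\end{theorem}

The choice $X=\PP^N$ is allowed. Hence every subgroup scheme of $\PGL_{N+1}$ cut out by forms of degree at most $\delta$, $\delta\geq 2$, is smooth when $p>\delta^N$. The same choice gives the rate of growth in the problem of Herpel and Stewart.

\begin{theorem}\label{th-4}
Let $m\geq2$ and $p>2^{m-1}$. Then the normalizer in $\GL_m$ of every linear subspace of $\mathfrak{gl}_m$ is smooth. The least $m$ for which some subspace of $\mathfrak{gl}_m$ has a non smooth normalizer in characteristic $p$ is $(1+o(1))\log_2p$.
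\end{theorem}

Theorem~\ref{th-1} also has consequences for automorphism schemes and for forms over imperfect fields.

\begin{corollary}\label{cor-1}
Let $X$ be an integral projective variety of dimension $n\geq 1$ with $H^1(\OO_X)=0$. Let $L$ be a very ample line bundle on $X$ and suppose that $p>(L^n)^{n+1}$. Then $\mathrm{Aut}(X)$ is smooth. In particular, if $X$ has a nonzero global vector field, then $X$ is birationally ruled.
\end{corollary}

\begin{corollary}\label{cor-2}
Let $K$ be any field of characteristic $p>d^{n+1}$. Two geometrically integral subvarieties of $\PP^N_K$ of dimension $n\geq 1$ and degree $d$ which are projectively equivalent over $\bar K$ are projectively equivalent over a finite separable extension of $K$.
\end{corollary}

Some remarks on the scope of these statements are in order. Irreducibility is what makes a polynomial bound possible: Example~\ref{conics} gives reduced curves of degree about $2\log_2p$ with non smooth stabilizer. The varieties constructed for Theorem~\ref{th-2} are allowed to be singular, and I do not know the optimal bound for smooth varieties. The results do not cover vector fields which move the class of the polarization, and this is the reason for the hypothesis $H^1(\OO_X)=0$ in Corollary~\ref{cor-1}.

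The proof treats vector fields of additive and of multiplicative type separately. For surfaces, this division and the comparison of $p$ with the degrees of invariant curves appear in~\cite{RS76} and~\cite{Tz20}. For linear groups, the closest argument is that of~\cite{HS16}, where nilpotent elements are exponentiated and semisimple elements are studied inside a maximal torus. Working in the torus alone costs a factor $\delta$ for each of its $N$ dimensions. Here the diagonal part of $G$ is instead embedded in $X$, as the orbit of a smooth point. Its multiplicity is then bounded by B\'ezout's theorem on $X$, in the manner of the estimates for subgroups of commutative groups in~\cite{Ph86} and~\cite{Hi88}. A formal product decomposition of $G$ shows that this diagonal part accounts for all the nilpotents of $G$.

Section~\ref{sec-eq} contains a test for non smoothness and shows that the stabilizer of a variety of degree $d$ is defined in degree $d$. Section~\ref{sec-vf} studies the two types of vector fields. Section~\ref{sec-red} reduces the problem to a maximal torus and proves the smoothness statements. Section~\ref{sec-opt} proves that the bounds are optimal.

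\section{Notation-Terminology}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $V$ is a $k$-vector space of dimension $N+1\geq2$. The space of lines in $V$ is $\PP^N=\PP(V)$. A subvariety of $\PP^N$ is nondegenerate if no hyperplane contains it. Stabilizers, centralizers and intersections are scheme theoretic.

For a closed subscheme $X\subset\PP^N$, $I_j(X)$ is the space of forms of degree $j$ vanishing on $X$, and $G_X\subset\GL(V)$ is the stabilizer of $X$. Thus $\Lin(X)=G_X/\Gm$, and $\Lin(X)$ is smooth if and only if $G_X$ is.

A tensor space of degree $\delta$ is a finite direct sum of copies of $V^{\otimes a}\otimes(V^{\ast})^{\otimes b}$, for fixed $a,b$ with $a+b=\delta$. The stabilizer of a subspace of a quotient representation of a tensor space is also the stabilizer of its preimage. The common stabilizer of two subspaces is the stabilizer of their direct sum. Hence the common stabilizer of finitely many spaces of forms of degree $\delta$ on $V$ is defined in degree $\delta$. Every group defined in degree $\delta$ contains the scalars $\Gm$.

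If $D$ is a nilpotent endomorphism of $V$ and $p>N$, then
\[
\exp(tD)=\sum_{i=0}^N\frac{t^iD^i}{i!}
\]
defines a homomorphism $\mathbb{G}_a\to\GL(V)$.

The following standard facts about a closed subgroup scheme $G\subset\GL(V)$ will be used.
\begin{enumerate}
\item[(F1)] $\Lie(G)$ is closed under $p$-th powers, and it contains the semisimple and nilpotent parts of its elements~\cite[Chapter 2, \S 3]{SF88}.
\item[(F2)] A restricted subalgebra of $\Lie(G)$ consisting of commuting semisimple matrices is the Lie algebra of a subgroup scheme $\mu_p^r\subset G$~\cite[II, \S 7]{DG70}.
\item[(F3)] A commutative affine algebraic group scheme over $k$ is the product of a diagonalizable group and a unipotent group. An extension of a diagonalizable group by a normal unipotent subgroup splits over $k$~\cite[Chapter 16]{Mi17}.
\item[(F4)] If $G$ is smooth, then the centralizer in $G$ of a diagonalizable subgroup scheme is smooth~\cite[Proposition A.8.10]{CGP15}.
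\end{enumerate}
If $H$ is diagonalizable, then $H^0$ is the product of a torus and an infinitesimal group of order $\iota(H)$. So $\iota(H)$ is a power of $p$, and it is the length of the local ring of $H^0$ at its generic point.

\section{Equations of stabilizers.}\label{sec-eq}

All the examples of this paper rest on the following observation.

\begin{lemma}\label{test}
Let $G\subset\GL(V)$ be a closed subgroup scheme and $T$ a maximal torus of $\GL(V)$. Suppose that $H=G\cap T$ is not reduced and that it acts on $V$ by $N+1$ distinct characters. Then $G$ is not smooth.
\end{lemma}

\begin{proof}
The centralizer of $H$ in $\GL(V)$ is $T$. Hence its centralizer in $G$ is $H$, which is not smooth. Now apply (F4).
\end{proof}

The next example shows that Theorem~\ref{th-1} fails badly for reducible varieties.

\begin{example}\label{conics}
Let $p$ be odd and $N=\lceil\log_2p\rceil$. Put $a_N=p$ and $a_{i-1}=\lceil a_i/2\rceil$, so that $1=a_0<a_1<\dots<a_N$. For $1\leq i\leq N$, let $j(i)=N$ if $a_i$ is even and $j(i)=0$ if $a_i$ is odd. Let $C_i$ be the conic
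\[
x_ix_{j(i)}=x_{i-1}^2
\]
in the coordinate plane of these three variables. The reduced union $X$ of the $C_i$ has degree $2N$.

Let $T$ be the diagonal torus. The connected group $(G_X\cap T)^0$ stabilizes each $C_i$. A diagonal matrix with $t_N=1$ stabilizes every $C_i$ if and only if $t_i=t_0^{a_i}$ for all $i$, and this includes the equation $t_0^p=1$. Hence $(G_X\cap T)^0\cong\Gm\times\mu_p$. The $a_i$ are distinct modulo $p$, and so $G_X$ is not smooth by Lemma~\ref{test}.
\end{example}

The remaining results of this section give two sources of groups defined in bounded degree. The first is Chevalley's construction.

\begin{lemma}\label{forms}
Let $G\subset\GL(V)$ be a subgroup scheme cut out by homogeneous polynomials of degree at most $\delta$ in the matrix entries. Then $G$ is defined in degree $\delta$.
\end{lemma}

\begin{proof}
Under right translation, the forms of degree $\delta$ on $\mathrm{End}(V)$ are a quotient of a tensor space of degree $\delta$. Let $W$ be the subspace of those which vanish on $G$. It cuts out $G$ and is stabilized by $G$. Conversely, let $R$ be a $k$-algebra and suppose that $g\in\GL(V)(R)$ stabilizes $W\otimes R$. Then $f(g)=(g\cdot f)(1)=0$ for every $f\in W$, and therefore $g\in G(R)$.
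\end{proof}

The second uses the cones of Mumford~\cite{Mu70}.

\begin{proposition}\label{cones}
Let $X\subsetneq\PP^N$ be an integral subvariety of dimension $n\geq 1$ and degree $d$. Then $G_X$ is the stabilizer of $I_d(X)$. In particular it is defined in degree $d$.
\end{proposition}

\begin{proof}
Let $Y\supset X$ be the subscheme cut out by $I_d(X)$, and $U$ the smooth locus of $X$.

\textbf{Claim:} $Y_{\red}=X$, and $Y=X$ in a neighborhood of every point of $U$.

Let $x\in\PP^N$. The join $J$ of $x$ and $X$ has dimension at most $n+1$. Hence a general linear space $\Lambda$ of dimension $N-n-2$ does not meet it. Let $\pi$ be the projection from $\Lambda$ to $\PP^{n+1}$. Then $\pi(X)$ is a hypersurface of degree at most $d$. Multiplying its equation by a power of a linear form which is nonzero at $x$ gives an element $F\in I_d(X)$.

If $x\notin X$, then $\pi(x)\notin\pi(X)$ and $F(x)\neq0$. Thus $Y_{\red}=X$.

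If $x\in U$, then $J$ contains the embedded tangent space $\mathbb{T}_xX$. The finite map $\pi|_X$ is therefore unramified at $x$, and $x$ is the only point over $\pi(x)$. So $\pi(X)$ is smooth at $\pi(x)$, and $F=0$ is smooth at $x$ with tangent hyperplane spanned by $\mathbb{T}_xX$ and $\Lambda$. Any given $(n+1)$-plane containing $\mathbb{T}_xX$ misses a general $\Lambda$, and is then not contained in this hyperplane. Hence $X$ and $Y$ have the same tangent space at $x$. Since $X$ is smooth at $x$, the claim follows.

Clearly $G_X$ stabilizes $I_d(X)$. For the converse it suffices to consider points with values in an Artin local $k$-algebra $R$ with residue field $k$. Suppose that $g\in\GL(V)(R)$ stabilizes $I_d(X)\otimes R$. Then $g$ is an automorphism of $Y_R$. Its reduction preserves $Y_{\red}=X$, and hence $U$. Therefore $g$ preserves the open subscheme $U_R$ of $Y_R$, and so also its schematic closure $X_R$.
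\end{proof}

\section{Vector fields of additive and of multiplicative type.}\label{sec-vf}

In this section $\rho$ is the representation of $\GL(V)$ on a tensor space of degree $\delta\geq 2$, $W$ is a subspace and $G$ is its stabilizer.

The first proposition shows that vector fields of additive type can be integrated as soon as $p>\delta N$. Its second part is the saturation argument of Nori~\cite{No87}.

\begin{proposition}\label{additive}
Suppose that $p>\delta N$.
\begin{enumerate}
\item If $D\in\Lie(G)$ is nilpotent, then $\exp(tD)\in G(k)$ for every $t\in k$.
\item The order of $G/G^0$ is prime to $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a nilpotent endomorphism $D$ of $V$ put $E(t)=\rho(\exp(tD))$. The entries of $\exp(tD)$ and of its inverse have degree at most $N$ in $t$. Hence those of $E(t)$ have degree at most $\delta N<p$. Moreover $E^{\prime}(t)=E(t)\,d\rho(D)$. Taylor's formula is valid in degrees less than $p$, and it gives
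\[
E(t)=\sum_{j=0}^{\delta N}\frac{t^j}{j!}\,d\rho(D)^j.
\]
If $D\in\Lie(G)$, then $d\rho(D)$ preserves $W$, and so does $E(t)$. This proves (1).

Let $u\in G(k)$ be unipotent. Write $u=\exp(D)$ with $D$ nilpotent. The condition $E(t)W\subset W$ is given by polynomials in $t$ of degree less than $p$, and it holds for $t\in\mathbb{F}_p$. Hence it holds for all $t$, and $u\in G^0(k)$. By the Jordan decomposition in $G_{\red}$, every element of $G/G^0$ is then the image of a semisimple element. It therefore has order prime to $p$.
\end{proof}

A vector field of multiplicative type is tangent to the intersection of $G$ with a maximal torus. The next two results control these intersections.

\begin{lemma}\label{binomial}
Let $T$ be the diagonal torus for some basis of $V$. Then $G\cap T$ is cut out in $T$ by homogeneous binomials of degree $\delta$ in the diagonal entries $t_0,\dots,t_N$.
\end{lemma}

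\begin{proof}
The tensor space has a basis $e_j$ of eigenvectors of $T$, with characters $\chi_j$. Choose a basis of $W$ in reduced echelon form,
\[
w_i=e_i+\sum_{j\notin P}c_{ij}e_j,\qquad i\in P.
\]
A point $t\in T(R)$ stabilizes $W\otimes R$ if and only if $tw_i=\chi_i(t)w_i$ for every $i\in P$. This means that $\chi_i(t)=\chi_j(t)$ whenever $c_{ij}\neq0$. Each $\chi_j$ is a monomial of degree $a$ divided by a monomial of degree $b$. Clearing denominators gives binomials of degree $a+b=\delta$.
\end{proof}

\begin{proposition}\label{multiplicative}
Suppose that $G$ stabilizes a nondegenerate integral subvariety $X\subset\PP^N$ of dimension $n$ and degree $d$. Then for every maximal torus $T$ of $\GL(V)$,
\[
\iota(G\cap T)\leq d\delta^n.
\]
\end{proposition}

\begin{proof}
Choose coordinates in which $T$ is diagonal. Since $X$ is integral and nondegenerate, it has a smooth point $x$ all of whose coordinates are nonzero. After rescaling the basis, $x=(1:\dots:1)$. The orbit map of $x$ identifies $T/\Gm$ with the open set $\Omega\subset\PP^N$ where no coordinate vanishes.

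Let $H=(G\cap T)/\Gm$. Then $\iota(H)=\iota(G\cap T)$. Since $G$ stabilizes $X$, the subscheme $H\subset\Omega$ is contained in $X$. By Lemma~\ref{binomial} it is cut out in $\Omega$, and hence in $X\cap\Omega$, by forms of degree $\delta$.

Let $\eta$ be the generic point of $H^0$ and $A=\OO_{X,\eta}$. The closure of $\eta$ contains the smooth point $x$. Hence $A$ is a regular local ring, of dimension $c\leq n$ say. The equations of $H$ generate an ideal $\mathfrak{a}\subset A$ of finite colength $\iota(H)$. Since $k$ is infinite, $c$ general linear combinations $f_1,\dots,f_c$ of these equations form a system of parameters of $A$, and hence a regular sequence. Then
\[
\iota(H)=\mathrm{length}\,A/\mathfrak{a}\leq \mathrm{length}\,A/(f_1,\dots,f_c)=:e.
\]

Define effective cycles on $\PP^N$ as follows. Put $Z_0=[X]$, and let $Z_i$ be the part of $Z_{i-1}\cdot\mathrm{div}(f_i)$ whose components contain $\eta$. These intersections are proper, because the $f_i$ are parameters at $\eta$. By B\'ezout's theorem, $\deg Z_i\leq\delta\deg Z_{i-1}$. Since the sequence is regular, $Z_c=e\,[\overline{\{\eta\}}]$~\cite[\S 7.1]{Fu98}. Therefore
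\[
\iota(H)\leq e\leq\deg Z_c\leq d\delta^c\leq d\delta^n.\qedhere
\]
\end{proof}

\section{Reduction to a maximal torus and the proof of smoothness.}\label{sec-red}

Once the vector fields of additive type can be integrated, the non reducedness of a group is seen on a single maximal torus.

\begin{proposition}\label{reduction}
Let $p>N+1$ and let $G\subset\GL(V)$ be a closed subgroup scheme. Suppose that $\exp(tD)\in G(k)$ for every nilpotent $D\in\Lie(G)$ and every $t\in k$. Then there is a maximal torus $T$ of $\GL(V)$ such that $\iota(G)\leq\iota(G\cap T)$.
\end{proposition}

\begin{proof}
Put $\mathfrak{g}=\Lie(G)$. Let $\mathfrak{t}$ be maximal among the restricted subalgebras of $\mathfrak{g}$ which consist of commuting semisimple matrices. Let $\mu\cong\mu_p^r$ be the corresponding subgroup scheme of $G$, given by (F2). Let $V=V_1\oplus\dots\oplus V_q$ be the decomposition into weight spaces of $\mu$, which are also the joint eigenspaces of $\mathfrak{t}$. The centralizer of $\mu$ in $\GL(V)$ is $L=\prod_i\GL(V_i)$. Put $C=G\cap L$ and $\mathfrak{c}=\Lie(C)$.

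\textbf{Claim 1:} There is a morphism $e\colon\mathbb{A}^s\to G^0_{\red}$ with $e(0)=1$ such that the product map $\mathbb{A}^s\times C\to G$ is an isomorphism on the formal neighborhoods of $(0,1)$ and $1$.

Let $\mu$ act by conjugation. Then $\mathfrak{g}=\mathfrak{c}\oplus\mathfrak{m}$, where $\mathfrak{m}$ is the sum of the nontrivial weight spaces. Let $D\in\mathfrak{m}$ have weight $\alpha$, and let $\chi$ be a weight of $V$. Since $p\geq N+2$, the characters $\chi+j\alpha$, $0\leq j\leq N+1$, are distinct. So one of them is not a weight of $V$. It follows that $D$ is nilpotent. Choose a basis $D_1,\dots,D_s$ of $\mathfrak{m}$ consisting of weight vectors, and put
\[
e(t_1,\dots,t_s)=\exp(t_1D_1)\cdots\exp(t_sD_s).
\]
By hypothesis $e$ maps into $G^0_{\red}$.

Choose a $\mu$-stable complement $\mathfrak{s}$ of $\mathfrak{m}$ in $\mathrm{End}(V)$. It contains $\Lie(L)$, and $\mathfrak{s}\cap\mathfrak{g}=\mathfrak{c}$. The smooth variety $\Sigma=(1+\mathfrak{s})\cap\GL(V)$ is $\mu$-stable and contains $L$. The morphism
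\[
\mathbb{A}^s\times\Sigma\to\GL(V),\qquad (t,\sigma)\mapsto e(t)\sigma,
\]
has bijective differential at $(0,1)$, and so it is \'etale there. The preimage of $G$ is $\mathbb{A}^s\times(\Sigma\cap G)$.

Let $\mathfrak{n}$ be the maximal ideal of $\OO_{\Sigma\cap G,1}$. The tangent space of $\Sigma\cap G$ at $1$ is $\mathfrak{c}$, on which $\mu$ acts trivially. Hence $\mu$ acts trivially on every $\mathfrak{n}^j/\mathfrak{n}^{j+1}$. Representations of $\mu$ are semisimple, so it acts trivially on every $\OO_{\Sigma\cap G,1}/\mathfrak{n}^j$. Thus the formal neighborhood of $1$ in $\Sigma\cap G$ lies in $L$. Since $C\subset\Sigma\cap G$, it is the formal neighborhood of $1$ in $C$. This proves Claim 1.

\textbf{Claim 2:} $C^0=U\rtimes M$, where $U$ is smooth and connected and $M=(G\cap T)^0$ for some maximal torus $T$ of $\GL(V)$.

Let $C^{\prime}$ be the kernel of the homomorphism $C\to\Gm^q$ given by the determinants on the $V_i$, and let $U=(C^{\prime})^0$. Let $D\in\Lie(C^{\prime})$. By (F1) its semisimple part $D_{\mathrm{ss}}$ lies in $\mathfrak{c}$, and so it lies in $\mathfrak{t}$ by maximality. Hence $D_{\mathrm{ss}}$ is a scalar on each $V_i$. Its trace on $V_i$ is zero and $\dim V_i<p$, so $D_{\mathrm{ss}}=0$.

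Thus every $D\in\Lie(C^{\prime})$ is nilpotent. The curve $\exp(tD)$ lies in $G$ and in $\prod_i\mathrm{SL}(V_i)$, so $D$ is tangent to $C^{\prime}_{\red}$. Therefore $C^{\prime}$ is smooth. The group $U$ contains no nontrivial torus, and hence it is unipotent.

The connected group $B=C^0/U$ maps to $\Gm^q$ with finite \'etale kernel $K$. The commutator map $B\times B\to K$ is constant, so $B$ is commutative. Its unipotent factor is connected and contained in $K$, and hence trivial. By (F3), $B$ is diagonalizable and $C^0=U\rtimes M$ with $M\cong B$.

Let $T$ be a maximal torus of $L$ containing $M$. It is also a maximal torus of $\GL(V)$. The group $(G\cap T)^0$ lies in $C^0$, contains $M$ and meets $U$ trivially. Hence it equals $M$. This proves Claim 2.

By the two claims, the product map $\mathbb{A}^s\times U\times M\to G$ is an isomorphism on formal neighborhoods. Its first two factors map into $G^0_{\red}$. Let $Q=G^0_{\red}\backslash G^0$. This is a finite local scheme and $G^0\to Q$ is flat, so $\OO(Q)$ injects into $\hat{\OO}_{G,1}$. A function $f\in\OO(Q)$ satisfies $f(e(t)um)=f(m)$. Hence restriction to $M$ is injective on $\OO(Q)$. The restricted functions are invariant under $M_{\red}$. Therefore
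\[
\iota(G)=\dim\OO(Q)\leq\dim\OO(M/M_{\red})=\iota(G\cap T).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th-3}, (1) and (2)}]
Suppose that $p>\delta N$. Then $p>N+1$. By Proposition~\ref{additive}, the order of $G/G^0$ is prime to $p$ and the hypothesis of Proposition~\ref{reduction} holds. Together with Proposition~\ref{multiplicative}, this gives a maximal torus $T$ such that
\[
\iota(G)\leq\iota(G\cap T)\leq d\delta^n.
\]
This proves (1).

Suppose now that $p>d\delta^n$. A nondegenerate integral variety satisfies $d\geq N-n+1$. Hence
\[
N\leq d+n-1\leq dn\leq d\delta^{n-1},
\]
and so $p>\delta N$. Then $\iota(G\cap T)$ is a power of $p$ which is smaller than $p$. Hence it equals $1$, and $G$ is smooth.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th-1}}]
Let $\PP(V^{\prime})$ be the linear span of $X$ and $P\subset\GL(V)$ the stabilizer of $V^{\prime}$. Then $G_X$ is the preimage of the stabilizer of $X$ in $\GL(V^{\prime})$ under the smooth homomorphism $P\to\GL(V^{\prime})$. So it may be assumed that $X$ is nondegenerate. If $d=1$, then $X=\PP^N$ and there is nothing to prove. Otherwise Proposition~\ref{cones} shows that Theorem~\ref{th-3}(2) applies to $G_X$ with $\delta=d$.
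\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor-1}}]
Embed $X$ by $|L|$. A global vector field is an automorphism $g$ of $X\times\mathrm{Spec}\,k[\varepsilon]/(\varepsilon^2)$ which reduces to the identity. Since $H^1(\OO_X)=0$, $g$ preserves the isomorphism class of the pullback of $L$. Hence $g$ is induced by a projective transformation. So the monomorphism $\Lin(X)\to\mathrm{Aut}(X)$ is bijective on Lie algebras. By Theorem~\ref{th-1},
\[
\dim\mathrm{Aut}(X)\geq\dim\Lin(X)=\dim\Lie(\mathrm{Aut}(X)),
\]
and $\mathrm{Aut}(X)$ is smooth. If this dimension is positive, then $\mathbb{G}_a$ or $\Gm$ acts faithfully on $X$, and $X$ is birationally ruled~\cite{Ma63}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor-2}}]
The $K$-scheme of projective transformations taking the first variety to the second becomes isomorphic over $\bar K$ to the stabilizer of the first. It is therefore nonempty and smooth, and so it has a point over a finite separable extension of $K$.
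\end{proof}

\section{Optimality of the bounds.}\label{sec-opt}

The examples in the first part of this section come from sublattices of $\mathbb{Z}^r$ of index $p$ which are almost cubic. They exist by the equidistribution of Hecke points~\cite{COU01},~\cite{GM03}. This says that, for $r\geq2$, the lattices $p^{-1/r}\Lambda$ with $\Lambda\subset\mathbb{Z}^r$ of index $p$ become equidistributed for the invariant probability measure on the space of lattices of covolume one, as the prime $p$ tends to infinity. In particular, any nonempty open subset of that space contains one of them for all large $p$.

\begin{proposition}\label{hypersurface}
Let $n\geq1$ and $\epsilon>0$. For every sufficiently large prime $p$ there is an integral hypersurface $X\subset\PP^{n+1}$ in characteristic $p$, of degree at most $(1+\epsilon)p^{1/(n+1)}$, such that $\Lin(X)$ is not smooth.
\end{proposition}

\begin{proof}
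Put $r=n+1$ and $s=p^{1/r}$. Fix $\theta>0$ with $2r\theta<\min\{\epsilon,1\}$. Let $e_1,\dots,e_r$ be the standard basis of $\mathbb{Z}^r$. For large $p$ there is a sublattice $\Lambda\subset\mathbb{Z}^r$ of index $p$ with a basis $v_1,\dots,v_r$ such that
\[
\|v_i-se_i\|_{\infty}<\theta s,\qquad 1\leq i\leq r.
\]
Let $X\subset\PP^r$ be the closure of the hypersurface of $\Gm^r$ given by
\[
f=1+x^{v_1}+\dots+x^{v_r}=0.
\]

I will first show that $X$ is integral. The monomials $y_i=x^{v_i}$ define an isogeny $\Gm^r\to\Gm^r$ with kernel $\mu_p$, which is a homeomorphism. The hypersurface $f=0$ is the preimage of $1+\sum y_i=0$, and hence it is irreducible. Moreover
\[
x_j\frac{\partial f}{\partial x_j}=\sum_iv_{ij}y_i,
\]
and the matrix $(v_{ij})$ has rank $r-1$ modulo $p$. So at a singular point $y$ lies on a fixed line through the origin. This line meets $1+\sum y_i=0$ at most once. Since $n\geq1$, the hypersurface is generically smooth, and hence reduced.

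The product of $f$ and $(x_1\cdots x_r)^{\lceil\theta s\rceil}$ is a polynomial of degree at most $(1+2r\theta)s+r$. Hence $\deg X\leq(1+\epsilon)s$ for large $p$.

Let $T$ be the diagonal torus. The homogeneous equation of $X$ is $f$ multiplied by a monomial. So $\mathrm{diag}(1,t_1,\dots,t_r)$ stabilizes $X$ if and only if $t^{v_i}=1$ for all $i$. Therefore $G_X\cap T\cong\Gm\times\mu_p$, where $\mu_p$ has character group $\mathbb{Z}^r/\Lambda$ and acts on $V$ by the classes of $0,e_1,\dots,e_r$. Every nonzero vector of $\Lambda$ has supremum norm at least $(1-r\theta)s$, which exceeds $1$ for large $p$. Hence these classes are distinct, and $G_X$ is not smooth by Lemma~\ref{test}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th-2}}]
Theorem~\ref{th-1} gives $d_n(p)^{n+1}\geq p$, and Proposition~\ref{hypersurface} gives $d_n(p)^{n+1}\leq(1+o(1))p$.
\end{proof}

\begin{proof}[\textbf{Proof of the last statement of Theorem~\ref{th-3}}]
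Fix $n\geq 1$ and $\delta\geq2$. By Proposition~\ref{hypersurface} and Theorem~\ref{th-1}, for all large $p$ there is an integral hypersurface $X\subset\PP^{n+1}$ of degree $e=(1+o(1))p^{1/(n+1)}$ such that $\Lin(X)$ is not smooth. Put $h=\lceil e/\delta\rceil$. Let $Z\subset\PP(V)$ be the $h$-th Veronese embedding of $\PP^{n+1}$, and $X^{\prime}\subset Z$ the image of $X$. Since $h<e$, $X^{\prime}$ is nondegenerate. Its degree is $d=eh^n$.

The scheme $Z$ is cut out by quadrics, and hence by $I_{\delta}(Z)$. Since $\delta h\geq e$, the scheme $X^{\prime}$ is cut out by $I_{\delta}(X^{\prime})$. So $G=G_Z\cap G_{X^{\prime}}$ is defined in degree $\delta$. As $\Lin(Z)=\PGL_{n+2}$, it follows that $G/\Gm\cong\Lin(X)$, which is not smooth. On the other hand,
\[
d\delta^n=e(\delta h)^n\leq e(e+\delta)^n=(1+o(1))p.
\]
Hence for any $c<1$ the inequality $p>cd\delta^n$ holds for all large $p$.
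\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th-4}}]
Let $\dim V=m$. The normalizer of a subspace of $\mathfrak{gl}_m=V\otimes V^{\ast}$ is defined in degree $2$. The first statement is therefore Theorem~\ref{th-3}(2) for $X=\PP^{m-1}$. In particular, a non smooth normalizer requires $m\geq1+\log_2p$.

For the upper bound take an addition chain for $p$, that is, integers
\[
1=a_0<a_1<\dots<a_l=p
\]
such that every $a_h$ with $h\geq 1$ equals $a_i+a_j$ for some $i,j<h$. By a theorem of A. Brauer~\cite{Br39} there is one with $l=(1+o(1))\log_2p$. Put $m=l+1$ and index rows and columns by $0,\dots,l$. Let $\mathfrak{h}\subset\mathfrak{gl}_m$ be spanned by the matrices
\[
A_c=\sum_{a_i-a_j\equiv c\ (\mathrm{mod}\ p)}E_{ij},\qquad c\in\mathbb{Z}/p\mathbb{Z},
\]
where the $E_{ij}$ are the matrix units.

The $A_c$ have disjoint supports. Hence $\mathrm{diag}(t_0,\dots,t_l)$ normalizes $\mathfrak{h}$ if and only if $t_i/t_j$ depends only on the class of $a_i-a_j$ modulo $p$. Scale so that $t_l=1$. If $a_h=a_i+a_j$, then $a_h-a_i\equiv a_j-a_l$, and so $t_h=t_it_j$. By induction $t_h=t_0^{a_h}$ for all $h$, and in particular $t_0^p=1$. Conversely, every such matrix normalizes $\mathfrak{h}$.

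Thus the normalizer meets the diagonal torus in $\Gm\times\mu_p$. The $a_i$ are distinct modulo $p$, and so the normalizer is not smooth by Lemma~\ref{test}.
\end{proof}

\end{document}
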